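\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A short proof of the exact co-degree condition for $\ell$-Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le \ell<k$ with $(k-\ell)\nmid k$, and let $n$ be a large multiple of $k-\ell$.
We give a short proof that minimum co-degree $\frac{n}{\lceil k/(k-\ell)\rceil(k-\ell)}$ forces a Hamilton $\ell$-cycle in an $n$-vertex $k$-uniform hypergraph.
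This sharp bound is due to Han and Zhao for $\ell<k/2$, to Gan, Han and Xu for $k/2<\ell<3k/4$, and to Lu and Yuan for the remaining $\ell$.
Our proof treats all $\ell$ at once and uses no regularity lemma.
It quotes only Erd\H{o}s's theorem on complete partite hypergraphs, Chernoff's bound and the Lov\'asz Local Lemma.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices is Hamiltonian as soon as all its degrees are at least $n/2$.
This paper concerns an analogue for uniform hypergraphs.

A \emph{$k$-graph} $\cH=(V,E)$ has $k$-subsets of $V$ as its edges.
A \emph{neighbor} of a $(k-1)$-set $S$ is a vertex $v$ with $S\cup\{v\}\in E$.
The \emph{minimum co-degree} $\delta_{k-1}(\cH)$ is the least number of neighbors of a $(k-1)$-set.
We write $e(X)$ for the number of edges inside a set $X\subseteq V$.
For $1\le\ell<k$, an \emph{$\ell$-cycle} is a cyclic sequence of distinct vertices, of length divisible by $k-\ell$, in which the intervals of length $k$ starting at every $(k-\ell)$th vertex are edges.
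It is a \emph{Hamilton} $\ell$-cycle if it uses all of $V$.
Throughout, we put
\[
d:=k-\ell,\qquad s:=\lceil k/d\rceil,\qquad a:=sd .
\]

The search for co-degree conditions for Hamiltonicity began with Katona and Kierstead~\cite{KK}.
When $d\mid k$, the threshold is $(1/2+o(1))n$, by work of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS08} and of Markstr\"om and Ruci\'nski~\cite{MR}.
When $d\nmid k$, it is $(1/a+o(1))n$.
This was shown by H\`an and Schacht~\cite{HS} for $\ell<k/2$ and by K\"uhn, Mycroft and Osthus~\cite{KMO} in general.
Lang and Sanhueza-Matamala~\cite{LSM} later reproved this asymptotic result without regularity, using blow-up covers.

R\"odl and Ruci\'nski~\cite{RR} asked for the exact thresholds.
For $d\nmid k$, Czygrinow and Molla~\cite{CM} showed that $n/a$ suffices when $(k,\ell)=(3,1)$.
Han and Zhao~\cite{HZ} extended this to all $\ell<k/2$ and conjectured the same for larger $\ell$.
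Gan, Han and Xu~\cite{GHX} proved the conjecture for $k/2<\ell<3k/4$, and showed that $n/a+k^2/2$ suffices for all $\ell>k/2$.
Lu and Yuan~\cite{LY} then settled the range $\ell\ge3k/4$ by sharpening one step of~\cite{GHX} and quoting the others.

The resulting proof has many layers.
It needs the absorbing and connecting lemmas of~\cite{KMO}, which were proved by strong hypergraph regularity.
It also needs the weak regularity lemma, a tiling theorem of Gao, Han and Zhao~\cite{GHZ}, and Tur\'an-type bounds for tight paths.

\subsection{Results}
We prove the whole statement directly. It contains both main theorems of~\cite{GHX} as well as that of~\cite{LY}.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $1\le\ell<k$ with $d\nmid k$, and let $n\in d\mathbb N$ be sufficiently large.
Every $n$-vertex $k$-graph $\cH$ with $\delta_{k-1}(\cH)\ge n/a$ contains a Hamilton $\ell$-cycle.
\end{theorem}

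As in~\cite{HZ,GHX}, we distinguish two cases.

\begin{definition}
An $n$-vertex $k$-graph is \emph{$\eps$-extremal} if some set of $n-\lceil n/a\rceil$ vertices spans at most $\eps n^k$ edges.
\end{definition}

\begin{theorem}[Non-extremal case]\label{thm:non}
For every $0<\eps<1$, Theorem~\ref{thm:main} holds for $k$-graphs that are not $\eps$-extremal, provided that $n$ is large in terms of $k$ and $\eps$.
\end{theorem}

\begin{theorem}[Extremal case]\label{thm:ext}
There is $\eps=\eps(k)\in(0,1)$ such that Theorem~\ref{thm:main} holds for $\eps$-extremal $k$-graphs.
\end{theorem}

Together these give Theorem~\ref{thm:main}.
From now on we assume $d\nmid k$, so that $d,s\ge2$ and
\begin{equation}\label{eq:basic}
\ell<(s-1)d<k<a .
\end{equation}

\subsection{Highlights of proof ideas}
The non-extremal case follows the absorbing method of~\cite{RRS06}, with elementary proofs of its ingredients.
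K\"uhn, Mycroft and Osthus~\cite{KMO} observed that $d\nmid k$ allows an $\ell$-path to change the order in which it visits the parts of a $k$-partite $k$-graph.
We reduce this to one move, which changes two consecutive coordinates of an ordered edge (Lemma~\ref{lem:switch}).
Connecting paths and absorbers are then written down explicitly and counted by convexity.
Our absorbers first exchange a vertex and then insert the freed one, an idea from~\cite{RRRSS}.

To cover almost all vertices by paths, we take a largest family of disjoint paths of a fixed length.
If many vertices are uncovered, we rebuild a bounded random sample of the family into more paths.
This is in the spirit of the augmentation arguments for matchings in~\cite{RRS09,Khan}.

In the extremal case, the difficulty is to find enough short paths with typical ends inside the sparse part.
This is the step that limits the range of $\ell$ in~\cite{GHX} and that is refined in~\cite{LY}.
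Both papers use the observation that an edge has typical ends if its first and last vertices lie in all of its atypical subsets.
We let the threshold for being atypical depend on the size of the set, and we extend a \emph{minimal} atypical set to an edge.
The observation then always applies, so single edges suffice.
We finish with the Local Lemma, as in~\cite{GHX}.
However, we put the short paths straight into their final positions on the cycle, so they never have to be connected or extended.

Sections~\ref{sec:non} and~\ref{sec:ext} prove Theorems~\ref{thm:non} and~\ref{thm:ext}, respectively.

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:non}}\label{sec:non}

An \emph{$\ell$-walk} is a sequence of $m\ge k$ vertices, with $m\equiv k\pmod d$, whose entries in positions $id+1,\dots,id+k$ form an edge for each $0\le i\le(m-k)/d$.
It is an \emph{$\ell$-path} if no vertex is repeated.
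Its \emph{ends} are the tuples of its first $\ell$ and its last $\ell$ entries.
If the last $\ell$ (or $k$) entries of one $\ell$-walk are the first $\ell$ (or $k$) entries of another, then identifying these entries gives an $\ell$-walk.
In the lemmas below, $\cH=(V,E)$ is an $n$-vertex $k$-graph, and $n$ is sufficiently large in terms of all the constants.

\subsection{Auxiliary lemmas}
We use Chernoff's bound in the following form: a binomial random variable with mean $\nu$ lies between $\nu/2$ and $2\nu$ with probability at least $1-2e^{-\nu/8}$.
We also use a theorem of Erd\H{o}s.

\begin{lemma}[\cite{Erdos}]\label{lem:erdos}
Let $r\ge2$, $t\ge1$ and $\eta>0$, and let $m$ be sufficiently large.
Every $r$-graph with at most $m$ vertices and at least $\eta m^r$ edges contains a complete $r$-partite $r$-graph with parts of size $t$.
\end{lemma}

The next construction comes from~\cite[Lemma 7.3]{KMO}.

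\begin{lemma}\label{lem:apex}
Let $K$ be a complete $(k-1)$-partite $(k-1)$-graph with parts of size at least $at+\ell$.
Suppose that each of $t$ further vertices $x_1,\dots,x_t$ is a neighbor in $\cH$ of every edge of $K$.
Then $\cH$ has an $\ell$-path with $st$ edges and $at+\ell$ vertices, in which $x_j$ has position $(j-1)a+k$ and all other vertices lie in $K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, position $(j-1)a+k$ lies in $\{id+1,\dots,id+k\}$ exactly when $(j-1)s\le i<js$.
So each of these intervals receives exactly one $x_j$.
Fill the other positions from left to right with distinct vertices, visiting the parts of $K$ in cyclic order.
Each interval then receives one vertex from every part.
\end{proof}

\begin{lemma}\label{lem:switch}
Let $\mathbf x$ and $\mathbf y$ be ordered edges of a $k$-graph that agree outside coordinates $i$ and $i+1$.
Then some concatenation of $d+1$ tuples, each equal to $\mathbf x$ or $\mathbf y$, is an $\ell$-walk that begins with $\mathbf x$ and finishes with $\mathbf y$.
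\end{lemma}

\begin{proof}
Since $d\nmid k$, we can choose $j\in\{1,2\}$ with $d\nmid(j-1)k+i$.
Write $j$ copies of $\mathbf x$ followed by $d+1-j\ge1$ copies of $\mathbf y$.
Any $k$ consecutive entries include each coordinate once.
They form one of the two edges unless they take coordinate $i+1$ from the last copy of $\mathbf x$ and coordinate $i$ from the first copy of $\mathbf y$.
This exceptional interval starts at position $(j-1)k+i+1\not\equiv1\pmod d$, so it is not required to be an edge.
\end{proof}

Call a $k$-graph $F$ \emph{greedy} if it is built from a set of \emph{roots}, spanning no edge, by adding vertices one at a time, each with at most one new edge through it.
Let $F(t)$ be obtained by replacing each non-root vertex by $t$ \emph{clones}, and each edge by all the $k$-sets that arise from it by choosing clones.
An $\ell$-walk in $F$ that uses each root at most once \emph{lifts} to an $\ell$-path in $F(t)$ for large $t$: use a different clone for each occurrence of a non-root vertex.

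\begin{lemma}\label{lem:count}
Let $F$ be greedy, and let $G\subseteq F(t)$ consist of all the roots, $f$ other vertices and some edges.
For every $\mu>0$ there is $c>0$ such that, if $\delta_{k-1}(\cH)\ge\mu n$, then every injection of the roots into $V$ extends to at least $cn^f$ embeddings of $G$ in $\cH$.
\end{lemma}

\begin{proof}
Map the non-root vertices to $V$ independently and uniformly at random.
We can embed $F$ vertex by vertex with at least $\mu n/2$ choices at each step.
So the random map sends all edges of $F$ to edges with probability $p\ge(\mu/2)^{|V(F)|}$.
Now replace one vertex by $t$ clones.
Given the images of the other vertices, the clones succeed independently, so by Jensen's inequality the new probability is at least $p^t$.
Repeating this for each non-root vertex gives a positive lower bound, independent of $n$, for $F(t)$ and hence for $G$.
The map fails to be injective with probability only $O(1/n)$.
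\end{proof}

\begin{lemma}[Connecting lemma]\label{lem:connect}
There is $b=b(k,\ell)$ such that the following holds for every $\mu>0$.
Suppose that each $(k-1)$-subset of $V$ has at least $\mu n$ neighbors in a set $R$, and let $2\le m\le\mu n/(2b)$.
Then any $m$ disjoint $\ell$-paths outside $R$ can be joined into one $\ell$-path, and also into one $\ell$-cycle, using at most $bm$ further vertices, all from $R$.
\end{lemma}

\begin{proof}
We build a greedy $k$-graph $F$ whose roots form two disjoint $\ell$-tuples $\mathbf p$ and $\mathbf p'$.
Using new vertices, grow an $\ell$-path with $s$ edges forwards from $\mathbf p$, and another backwards from $\mathbf p'$.
As $(s-1)d>\ell$, the last edge $(x_1,\dots,x_k)$ of the former and the first edge $(y_1,\dots,y_k)$ of the latter contain no root.
Call them $\mathbf g_1$ and $\mathbf g_k$.
For $1<i<k$, add a new vertex $z_i$ with the edge
\[
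\mathbf g_i=(y_1,\dots,y_{i-1},z_i,x_{i+1},\dots,x_k).
\]
For $1\le i<k$, the edges $\mathbf g_i$ and $\mathbf g_{i+1}$ agree outside coordinates $i$ and $i+1$.
By Lemma~\ref{lem:switch}, $F$ has an $\ell$-walk from $\mathbf p$ to $\mathbf p'$ that uses each root once.
Lift it to an $\ell$-path $G$, and put $b=|V(G)|$.

Now make the connections one at a time.
The two ends to be joined and the unused vertices of $R$ induce a $k$-graph whose minimum co-degree, and hence also order, is at least $\mu n-bm\ge\mu n/2$.
By Lemma~\ref{lem:count}, it contains a copy of $G$ with these ends.
\end{proof}

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
For every $\gamma>0$ there is $0<\beta\le\gamma$ such that, if $\delta_{k-1}(\cH)\ge n/a$, then $\cH$ has an $\ell$-path $P$ on at most $\gamma n$ vertices with the following property.
Whenever $U\subseteq V\setminus V(P)$, $|U|\le\beta n$ and $d\mid|U|$, there is an $\ell$-path on $V(P)\cup U$ with the same ends as $P$.
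\end{lemma}

\begin{proof}
We build a greedy $k$-graph $F$ with roots $v_1,\dots,v_d$.
For each $1\le i\le d$, add a $(k-1)$-tuple $S_i$ of new vertices with the edge $(S_i,v_i)$, and then a new vertex $u_i$ with the edge $(S_i,u_i)$.
Finally, add new vertices $u_{d+1},\dots,u_k$ with the edge $\mathbf u=(u_1,\dots,u_k)$.

For $1\le i\le d$, let $W_i$ be the $\ell$-walk formed by $d+1$ copies of $(S_i,u_i)$.
Let $W_i'$ be the $\ell$-walk obtained from it by changing the first $u_i$ to $v_i$. This entry is in neither end.
Next, sort $(u_{d+1},\dots,u_k,u_1,\dots,u_d)$ into $\mathbf u$ by adjacent transpositions.
Lemma~\ref{lem:switch} turns this into an $\ell$-walk made of $h$ orderings of $\mathbf u$, for some $h>1$ with $h\equiv1\pmod d$.
Writing $u_1,\dots,u_d$ in front of it gives an $\ell$-walk $W_0'$ that begins and finishes with $\mathbf u$.
Let $W_0$ be the $\ell$-walk formed by $h$ copies of $\mathbf u$.

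For $0\le i\le d$, the walks $W_i$ and $W_i'$ have the same two ends, and these ends do not overlap.
Moreover, $W_0'$ gains one occurrence of each of $u_1,\dots,u_d$, while $W_i'$ loses one occurrence of $u_i$ for $i\ge1$.
So, counted with multiplicity, the entries of $W_0',\dots,W_d'$ are those of $W_0,\dots,W_d$ together with $v_1,\dots,v_d$.
Lift $W_0,\dots,W_d$ to disjoint $\ell$-paths $Q_0,\dots,Q_d$.
Using the same clones, and keeping those in the ends in place, lift $W_0',\dots,W_d'$ to disjoint $\ell$-paths $Q_0',\dots,Q_d'$.
Let $G$ be the union of all these paths, and let $f$ be its number of non-root vertices.

An \emph{absorber} for a $d$-set $D\subseteq V$ is the $f$-tuple of images of the non-root vertices under an embedding of $G$ that maps the roots onto $D$.
The tuple determines $d+1$ disjoint $\ell$-paths, the images of the $Q_i$.
Switching to the images of the $Q_i'$ takes in $D$ and changes no end.
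By Lemma~\ref{lem:count}, every $D$ has at least $cn^f$ absorbers, where $c=c(k,\ell)>0$.

Let $\lambda>0$ be small in terms of $k$ and $\gamma$.
Choose $m=\lfloor\lambda n\rfloor$ tuples in turn, each uniformly among the $f$-tuples of distinct unused vertices.
At any step, at most $f^2mn^{f-1}\le cn^f/2$ absorbers for $D$ contain a used vertex.
So, whatever the earlier choices, the next tuple is an absorber for $D$ with probability at least $c/2$.
By Chernoff's bound and a union bound, there is an outcome in which every $d$-set has at least $cm/4$ absorbers among the chosen tuples.

Discard the tuples that are absorbers for no $d$-set.
Join the paths in the remaining tuples into one $\ell$-path $P$ by Lemma~\ref{lem:connect}, with $\mu=1/(2a)$ and with $R$ the set of all other vertices.
Then $|V(P)|\le(f+(d+1)b)m\le\gamma n$.
Put $\beta=\min\{\gamma,c\lambda/5\}$.
Given $U$, split it into $d$-sets, assign distinct absorbers to them greedily, and switch the paths in each assigned absorber.
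\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}
The remaining ingredient is the only one that uses non-extremality.

\begin{lemma}[Path-cover lemma]\label{lem:cover}
Let $0<\eps<1$, $t\in\mathbb N$ and $L=at+\ell$. There is $C$ such that the following holds.
Suppose that $\delta_{k-1}(\cH)\ge n/a$ and that $\cH$ is not $\eps$-extremal, and let $Z\subseteq V$ with $|Z|\le\eps n/(4a)$.
Then $\cH-Z$ has disjoint $L$-vertex $\ell$-paths covering all but at most $C$ of its vertices.
\end{lemma}

\begin{proof}
Choose $M$ large in terms of $k$, $\eps$ and $L$, put $w=ML$, and then choose $C$ large.
Call an $L$-vertex $\ell$-path in $\cH-Z$ a \emph{tile}.
Let $\cT$ be a largest family of disjoint tiles, and let $U$ be the set of vertices of $V\setminus Z$ that it misses.
Suppose that $|U|>C$.

For each $(k-1)$-set $S\subseteq U$, select $\lceil n/a\rceil$ neighbors of $S$.
Let $N_S$ consist of the selected vertices outside $Z$, and put $X_S=V\setminus(N_S\cup Z)$.
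The unselected vertices span more than $\eps n^k$ edges, and at most $|Z|n^{k-1}$ of these meet $Z$. Hence
\begin{equation}\label{eq:surplus}
\frac{a|N_S|}{n}+\frac{e(X_S)}{n^k}\ge1+\eps-\frac{(a+1)|Z|}{n}\ge1+\frac\eps2 .
\end{equation}

Partition $V$ into $m=\lceil n/L\rceil$ blocks of size at most $L$ so that each tile in $\cT$ is a block.
Let $W$ be the union of $M$ distinct blocks chosen uniformly at random, so that $|W|\le w$, and put
\[
g(S)=\frac{a|N_S\cap W|}{w}+\frac{e(X_S\cap W)}{w^k}\le a+1 .
\]
A given set of $j\le k$ vertices lies in $W$ with probability at least $\big(\frac{M-k}{m}\big)^j\ge\big(1-\frac{2k}M\big)^k\big(\frac wn\big)^j$.
So~\eqref{eq:surplus} gives $\mathbb E\,g(S)\ge1+\eps/3$ for every $S$.
Fix $W$ for which the average of $g(S)$ over all $S$ is at least $1+\eps/3$.

At least a proportion $\eps/(24a)$ of the sets $S$ then have $g(S)\ge1+\eps/4$, and at most a proportion $kw/C$ of them meet $W$.
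There are at most $2^w$ possibilities for $N_S\cap W$.
So for some $N\subseteq W$, at least a proportion $2^{-w}\eps/(48a)$ of the $(k-1)$-sets $S\subseteq U$ satisfy
\[
S\cap W=\emptyset,\qquad N_S\cap W=N,\qquad g(S)\ge1+\eps/4 .
\]
By Lemma~\ref{lem:erdos} and the choice of $C$, these sets include the edges of a complete $(k-1)$-partite $(k-1)$-graph $K$ with parts of size $Lw$.
Put $X=W\setminus(N\cup Z)$, which equals $X_S\cap W$ for each such $S$.

Lemma~\ref{lem:apex} gives $\lfloor|N|/t\rfloor$ disjoint tiles in $N\cup V(K)$, and they cover at least $a|N|-L$ vertices.
Next, remove disjoint tiles from $X$ for as long as possible.
An $\ell$-path is $k$-partite (color its positions modulo $k$), so by Lemma~\ref{lem:erdos} the rest of $X$ spans at most $\eps w^k/8$ edges.
Each vertex lies in at most $w^{k-1}$ edges inside $X$, so the removed tiles cover at least $e(X)/w^{k-1}-\eps w/8$ vertices.
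In total, we have found disjoint tiles in $W\cup U$ that cover at least
\[
a|N|+\frac{e(X)}{w^{k-1}}-L-\frac{\eps w}8\ \ge\ \Big(1+\frac\eps8\Big)w-L\ >\ w=ML
\]
vertices.
There are more than $M$ of them, whereas at most $M$ tiles of $\cT$ meet $W\cup U$.
This contradicts the maximality of $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Take $\beta$ and $P$ from Lemma~\ref{lem:absorb} with $\gamma=\eps/(8a)$, and put $\mu=\beta/(16a)$.
Every $(k-1)$-set has at least $n/(2a)$ neighbors outside $P$.
Put each vertex outside $P$ into a set $R$ independently with probability $\beta/4$.
By Chernoff's bound, there is an outcome in which $|R|\le\beta n/2$ and every $(k-1)$-set has at least $\mu n$ neighbors in $R$.

Apply Lemma~\ref{lem:cover} with $Z=V(P)\cup R$ and $L\ge4b/\mu$.
The resulting paths and $P$ number at most $n/L+1\le\mu n/(2b)$, so Lemma~\ref{lem:connect} joins them into an $\ell$-cycle.
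This cycle misses at most $|R|+C\le\beta n$ vertices.
Their number is divisible by $d$, since both $n$ and the order of the cycle are.
Absorbing them into $P$ gives a Hamilton $\ell$-cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

In this section, the constants implicit in $O(\cdot)$ depend only on $k$.
Let $\theta>0$ be small in terms of $k$, and define $\eps_0<\eps_1<\dots<\eps_{k-1}$ by
\[
\eps_{k-1}=\theta,\qquad \eps_{j-1}=\eps_j^3 .
\]
We prove the theorem with $\eps=\eps_0$.
So let $n\in d\mathbb N$ be large, let $\delta_{k-1}(\cH)\ge n/a$, and let $V=A_0\cup B_0$ be a partition with $|A_0|=\lceil n/a\rceil$ and $e(B_0)\le\eps_0n^k$.
Note that $a\ge4$.

\subsection{Preparation}
For $T\subseteq V$ with $|T|<k$, let $\deg(T,B_0)$ count the $(k-|T|)$-sets $R\subseteq B_0$ with $T\cup R\in E$.
Call such a set $T$ \emph{heavy} if
\[
\deg(T,B_0)>\eps_{|T|}\,n^{k-|T|},
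\]
and \emph{light} otherwise. The empty set is light.
A set is \emph{clean} if it has no heavy subset.
Let $A$ be the set of vertices $v$ for which $\{v\}$ is heavy, and put $B=V\setminus A$.
Every clean set lies in $B$.
A $k$-set is \emph{missing} if it has exactly one vertex in $A$ and is not an edge.

\begin{claim}\label{cl:basic}
There is a set $Y$ with $|Y|\le2k\eps_1^2n$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A\setminus Y=A_0\setminus Y$ and $B\setminus Y=B_0\setminus Y$;
\item each light set $T\subseteq B$ lies in $O(\theta)n^{k-|T|}$ missing sets;
\item each vertex outside $A\cap Y$ lies in $O(\theta)n^{k-1}$ missing sets.
\end{enumerate}
\end{claim}

\begin{proof}
A $(k-1)$-set has at least $|A_0|$ neighbors.
So its number of non-neighbors in $A_0$ is at most its number of neighbors in $B_0$.
Summing this over the $(k-1)$-sets $T\cup R$ with $R\subseteq B_0\setminus T$ gives
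\begin{equation}\label{eq:miss}
\Big|\Big\{(R,x)\in\tbinom{B_0\setminus T}{k-1-|T|}\times A_0:\ T\cup R\cup\{x\}\notin E\Big\}\Big|\le k\deg(T,B_0).
\end{equation}
Let $Y_0$ be the set of $x\in A_0$ with $\deg(\{x\},B_0)<\binom{|B_0|}{k-1}-\eps_1n^{k-1}$, and put $Y=Y_0\cup(A\cap B_0)$.
Taking $T=\emptyset$ in~\eqref{eq:miss} gives $|Y_0|\le k\eps_0n/\eps_1=k\eps_1^2n$.
The same bound holds for $|A\cap B_0|$, because $\sum_{v\in B_0}\deg(\{v\},B_0)=ke(B_0)$.
Since $\binom{|B_0|}{k-1}>2\eps_1n^{k-1}$, we have $A_0\setminus Y_0\subseteq A$, and (a) follows.

At most $|Y|n^{k-|T|-1}$ of the $k$-sets containing a set $T$ have a vertex in $Y\setminus T$.
If $T\subseteq B$, the other missing sets containing $T$ are counted in~\eqref{eq:miss}, by (a). This proves (b), and hence (c) for vertices of $B$.
If $T=\{x\}$ with $x\in A\setminus Y$, there are at most $\eps_1n^{k-1}$ other missing sets containing $T$, as $x\in A_0\setminus Y_0$. This completes (c).
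\end{proof}

\subsection{Useful tools}
The next claim is the reason for letting the thresholds depend on $|T|$.

\begin{claim}\label{cl:extend}
Let $T$ be an inclusion-minimal heavy set, and let $Z\subseteq V$ with $|Z|\le\eps_1^{3/2}n$.
There are at least $\eps_1n^{k-|T|}/2$ sets $R\subseteq B\setminus Z$ of size $k-|T|$ such that $T\cup R$ is an edge and every heavy subset of $T\cup R$ contains $T$.
\end{claim}

\begin{proof}
Let $j=|T|\ge1$, and start with the more than $\eps_jn^{k-j}$ sets $R$ counted by $\deg(T,B_0)$.
Discard those meeting $Y\cup Z$, of which there are at most $2\eps_j^{3/2}n^{k-j}$.
The others lie in $B\setminus Z$.

A heavy subset of $T\cup R$ that does not contain $T$ has the form $T'\cup R'$ with $T'\subsetneq T$ and $R'\subseteq R$.
Here $T'$ is light, so $R'\neq\emptyset$.
Fix $T'$ and $h=|R'|\ge1$, and put $i=|T'|<j$.
Summing over all $h$-sets $R'\subseteq B_0\setminus T'$, we have
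\[
\sum_{R'}\deg(T'\cup R',B_0)=\binom{k-i}{h}\deg(T',B_0)\le2^k\eps_in^{k-i}.
\]
So the number of $R'$ for which $T'\cup R'$ is heavy is at most
\[
2^k\frac{\eps_i}{\eps_{i+h}}n^h\le2^k\eps_{i+1}^2n^h\le2^k\eps_j^2n^h .
\]
Each of them lies in at most $n^{k-j-h}$ sets $R$.
Over all $T'$ and $h$, we therefore discard only $O(\eps_j^2)n^{k-j}$ further sets, and at least $\eps_jn^{k-j}/2$ remain.
\end{proof}

We also need the lopsided Local Lemma of Erd\H{o}s and Spencer~\cite{ES}.
The following statement is its general form (see~\cite[Section 5.1]{AS} or~\cite{LS}) with weights $2\,\mathbb P[\cE_i]$.

\begin{lemma}\label{lem:lll}
Let $\cE_1,\dots,\cE_m$ be events, regarded as the vertices of a graph.
Suppose that $\mathbb P[\cE_i\cap\cG]\le\mathbb P[\cE_i]\,\mathbb P[\cG]$ whenever $\cG$ is an intersection of complements of other events not adjacent to $\cE_i$.
If, for each $i$, the probabilities of $\cE_i$ and of the events adjacent to it sum to at most $1/4$, then with positive probability none of the events occurs.
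\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ext}}
A Hamilton $\ell$-cycle has $n/d$ edges, and a vertex of $A$ can lie in at most $s$ of them.
Accordingly, put
\[
q=\frac nd-s|A|=s\Big(\frac na-|A|\Big),\qquad q_+=\max\{q,0\},\qquad q_-=\max\{-q,0\}.
\]
By Claim~\ref{cl:basic}(a), $|q|\le s(|Y|+1)=O(\eps_1^2)n$.

\subsubsection{Building short $\ell$-paths}

\begin{claim}\label{cl:seeds}
There is a family of disjoint $\ell$-paths with clean ends, consisting of
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q_+$ single edges inside $B$, and
\item for each $x\in A\cap Y$, a path with $s$ edges that has $x$ in position $k$ and all other vertices in $B$.
\end{enumerate}
\end{claim}

\begin{proof}
We find the paths one at a time, starting with those in (i).
The set $Z$ of vertices used so far always has size $O(\eps_1^2)n\le\eps_1^{3/2}n$.

For (i), suppose that $q>0$. At this stage $Z\subseteq B$ and $|Z|\le kq$.
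Each $(k-1)$-subset of $B$ has at least $n/a-|A|=q/s$ neighbors in $B$.
Each vertex of $B$ lies in at most $\eps_1n^{k-1}+|Y|n^{k-2}\le2\eps_1n^{k-1}$ edges inside $B$.
Since
\[
e(B)\ge\frac{q}{sk}\binom{|B|}{k-1}>kq\cdot2\eps_1n^{k-1},
\]
some edge lies in $B\setminus Z$.
If it is clean, take it with any ordering.
Otherwise it contains a minimal heavy set $T$, and $|T|\ge2$ because $T\subseteq B$.
Claim~\ref{cl:extend} gives an edge inside $B\setminus Z$ that contains $T$ and all of whose heavy subsets contain $T$.
Order this edge so that its first and last vertices belong to $T$.
Neither end contains $T$, so both ends are clean.

For (ii), note that $\{x\}$ is a minimal heavy set.
By Claim~\ref{cl:extend}, $x$ is a neighbor of at least $\eps_1n^{k-1}/2$ clean $(k-1)$-subsets of $B\setminus Z$.
Apply Lemma~\ref{lem:erdos} to these sets, and then Lemma~\ref{lem:apex} with $t=1$.
We obtain a path with $s$ edges and with $x$ in position $k$.
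As $\ell<k<a$, neither end contains $x$.
So each end lies in one of the clean $(k-1)$-sets.
\end{proof}

\subsubsection{Completing the Hamilton $\ell$-cycle}
Call the paths of Claim~\ref{cl:seeds} \emph{seeds}.
We shall place the vertices of $\cH$ in the positions $\mathbb Z_n$ so that each \emph{window} $I_i=\{id+1,\dots,id+k\}$, $i\in\mathbb Z_{n/d}$, receives an edge.

Divide the cyclic sequence of windows into groups of consecutive windows: $q_+$ \emph{singles} of one window, $q_-$ \emph{short runs} of $s-1$ windows, and $|A|-q_-$ \emph{long runs} of $s$ windows.
These account for exactly $q+s|A|=n/d$ windows.
In a run that starts with $I_i$, \emph{mark} position $id+k$ if the run is long, and position $id+(s-1)d$ if it is short.
By~\eqref{eq:basic}, the marked position lies in every window of its run and in no other window.
There are $|A|$ marked positions.

Write each seed of type (i) into its own single, and each seed of type (ii) into its own long run.
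There are only $O(\eps_1^2)n$ seeds and short runs.
So we may order the groups in such a way that successive seeds are separated by at least two long runs without a seed.
The marked positions filled so far hold exactly the vertices of $A\cap Y$, and all other filled positions hold vertices of $B$.

Call a window \emph{open} if its group has no seed.
It has exactly one marked position, which is still empty.
Two windows meet only if their indices are at cyclic distance less than $s$.
Hence an open window $I$ meets at most one seed, and it does so within an end of that seed.
Thus the set $T_I$ of vertices already placed in $I$ is a light subset of $B$.
It is empty for all but $O(\eps_1^2)n$ open windows.

Call an injection from empty positions to unused vertices \emph{admissible} if it sends marked positions to $A$ and unmarked positions to $B$.
Let $\pi$ be a uniformly random admissible bijection between all empty positions and all unused vertices.
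For an admissible injection $\phi$, let $\cE_\phi$ be the event that $\pi$ extends $\phi$.
The \emph{bad events} are the $\cE_\phi$ for which the domain of $\phi$ is the set of empty positions of an open window $I$ and $T_I\cup\operatorname{im}\phi$ is missing.
It suffices to show that, with positive probability, no bad event occurs.
Declare two bad events adjacent if their injections share a position or a vertex.

We first check the correlation condition of Lemma~\ref{lem:lll}, by the swapping argument of~\cite{ES,LS}.
Let $\cE_\phi$ be bad, and let $\cG$ be the event that none of some given bad events $\cE_\psi$ occurs, where each $\psi$ shares no position and no vertex with $\phi$.
Let $\phi'$ be any admissible injection with the same domain as $\phi$.
Choose a permutation $\sigma$ of $V$ that preserves $A$, satisfies $\sigma\circ\phi=\phi'$, and fixes every vertex outside $\operatorname{im}\phi\cup\operatorname{im}\phi'$.
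Suppose that $\pi$ extends $\phi$ and that $\sigma\circ\pi$ extends one of the $\psi$.
Then $\operatorname{im}\psi$ avoids $\operatorname{im}\phi'$ as well as $\operatorname{im}\phi$, so $\sigma$ fixes it pointwise and $\pi$ extends $\psi$.
Therefore $\pi\mapsto\sigma\circ\pi$ maps $\cE_\phi\cap\cG$ injectively into $\cE_{\phi'}\cap\cG$.
The events $\cE_{\phi'}$ are equally likely and partition the probability space, so summing over $\phi'$ gives $\mathbb P[\cE_\phi\cap\cG]\le\mathbb P[\cE_\phi]\,\mathbb P[\cG]$.

It remains to sum probabilities.
Both $A$ and $B$ have at least $n/(2a)$ unused vertices, so a bad event of a window $I$ has probability $O(n^{|T_I|-k})$.
Each missing set gives at most $k!$ bad events of $I$.
\begin{itemize}
\item \emph{Events that use a given position.}
The position lies in at most $s$ windows.
By Claim~\ref{cl:basic}(b), the bad events of each window have total probability $O(\theta)$.
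\item \emph{Events that use a given unused vertex $v$.}
Here $v\notin A\cap Y$. By Claim~\ref{cl:basic}(c), each of the at most $n$ open windows with $T_I=\emptyset$ contributes $O(\theta/n)$.
Each of the $O(\eps_1^2)n$ other open windows contributes at most the probability that $\pi$ puts $v$ into it, which is $O(1/n)$.
The total is again $O(\theta)$.
\end{itemize}
A bad event uses at most $k$ positions and $k$ vertices.
So its probability and those of the adjacent events sum to $O(\theta)\le1/4$.
By Lemma~\ref{lem:lll}, some $\pi$ avoids all bad events.
Every window then holds an edge, and $\cH$ has a Hamilton $\ell$-cycle.\qed

\section{Remarks}
The bound in Theorem~\ref{thm:main} is sharp, by the following construction from~\cite{KMO}.
Take as edges all $k$-sets that meet a fixed set of $\lceil n/a\rceil-1$ vertices.
The minimum co-degree is $\lceil n/a\rceil-1$, and the fixed set can meet at most $s(\lceil n/a\rceil-1)<n/d$ edges of an $\ell$-cycle.

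The proof needs the exact value $n/a$ only in Claim~\ref{cl:seeds}(i).
There, a shortage of $q/s$ vertices in $A$ gives minimum co-degree at least $q/s$ inside $B$, and this supplies the $q$ edges of the cycle that $A$ cannot meet.

\end{document}
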